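\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Logarithmic Aging For Euclidean Random Matrices]{Logarithmic Aging For Euclidean Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AOI10}, Amir, Oreg and Imry studied the Laplacian with weights $e^{-|x-y|/a}$ on a Poisson process as a model of slow relaxation in glasses, and predicted its spectrum in the low density limit $a\to0$. We determine this spectrum. In every dimension the relaxation rates have local density proportional to $1/\lambda$ around each rate $e^{-r/a}$, including the percolation threshold, and the model obeys the aging law $\log(1+t_w/t)$. The amplitude is given by the number of clusters per point in continuum percolation, and differs from the predicted one when $d\geq2$. For $d\geq 2$ we also find the exact asymptotics of the integrated density of states down to a sharp crossover, below which it has the Debye exponent $d/2$.
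\end{abstract}
\maketitle

\section{Introduction}

Many glassy materials relax linearly in the logarithm of time, and their relaxation remembers how long they were kept out of equilibrium. In electron glasses, for instance, a perturbation applied for a time $t_w$ and then removed leaves a signal that decays like $\log(1+t_w/t)$ \cite{AOI09,AOI12}. We call this behavior {\it logarithmic aging}. The usual explanation is that the material has many relaxation modes whose rates $\lambda$ have density proportional to $1/\lambda$. One would like to derive this density from a microscopic model.

A basic model for this purpose is the positional version of the Miller--Abrahams network \cite{MA}. Take a Poisson process of unit intensity in $\R^d$, and let a particle hop between any two of its points $x,y$ at rate $e^{-|x-y|/a}$. The parameter $a$ is the ratio of the tunneling length to the typical spacing, so small $a$ means low density. The generator is a {\it Euclidean random matrix} in the sense of M\'ezard, Parisi and Zee \cite{MPZ}. Its entries are functions of the same random positions, and are strongly dependent. Let $N_a(\lambda)$ be the fraction of its relaxation rates that are at most $\lambda$.

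The question is to find $N_a$ for small $a$. Write $\lambda=e^{-r/a}$ and let $V$ be the volume of the unit ball. From a moment calculation and a renormalization argument, Amir, Oreg and Imry \cite{AOI10} obtained a formula which in this scale reads
\begin{equation}\label{aoi}
N_a(e^{-r/a})\approx \exp(-Vr^d/2).
\end{equation}
Differentiating it gives the $1/\lambda$ law with logarithmic corrections. Later work in physics \cite{dLC,AKVOI} argued that for $d\geq2$ percolation must intervene, and that the bottom of the spectrum should follow the Debye law $\lambda^{d/2}$.

Let us recall what is known rigorously. Limiting spectral measures of Euclidean random matrices were studied in \cite{Bo}. For the hopping walk, diffusivity, spectral gap estimates and an invariance principle are proved in \cite{FSS,CF,CFP}. The exponential order of the diffusion constant in the model with energy marks is related to percolation in \cite{Fa}, as predicted in \cite{AHL}. On the lattice, the exponent $d/2$ was obtained for supercritical percolation in \cite{MS}, and a competition between diffusion and trapping at a single site was found in \cite{FM}. For a fixed finite network, the exponential orders of the eigenvalues go back to Wentzell \cite{We}. To our knowledge, neither the $1/\lambda$ law nor the low density form of $N_a$ has been established.

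We show that the $1/\lambda$ law and logarithmic aging hold for every $d$ and every $r>0$. The right side of (\ref{aoi}), however, has to be replaced by the number $\kappa(r)$ of clusters per point in the graph that joins points at distance at most $r$. The two functions coincide for $d=1$, while for $d\geq2$ they do not even have the same exponential order as $r\to\infty$. For $d\geq2$ we then follow the spectrum down to zero. We obtain $N_a$ up to a factor $1+o(1)$ until $r$ reaches an explicit value of order $a^{-1/(d-1)}$, far beyond the percolation threshold. After that point the Debye exponent takes over. In this last regime our estimates are only logarithmic, and we do not identify the prefactor.

The main difficulty in the $1/\lambda$ law is its resolution. An interval $[\lambda,2\lambda]$ holds a fraction of order $a$ of the spectrum. A direct comparison with percolation locates an eigenvalue only up to a power of a cluster size, which is too coarse, especially at criticality. We use instead an exact identity. Dilating the points changes all the rates, and it is also the same as changing the intensity. This expresses the density of states through the effect of adding one point, and that effect can be computed using only uniqueness of the infinite cluster.

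Here is the plan of the paper. Section \ref{s2} defines the model and proves the $1/\lambda$ law. Section \ref{s3} derives logarithmic aging. Section \ref{s4} treats the bottom of the spectrum.

\section{Convergence of the relaxation spectrum to the $1/\lambda$ law}\label{s2}

Let $\omega$ be a Poisson process of unit intensity in $\R^d$, with law $\pp$ and expectation $\E$. We write $\pp^0,\E^0$ when the origin is added to $\omega$, and $\E^{0,y}$ when both $0$ and $y$ are added. We use the Mecke formula \cite[Chapter 4]{LaP} freely. For an edge $e=\{x,y\}$, that is, a pair of distinct points, put
\[
|e|=|x-y|,\qquad c_e=c_{xy}=e^{-|x-y|/a},\qquad q_e=\delta_x-\delta_y .
\]
The sign of $q_e$ will not matter. On finitely supported functions in $\ell^2(\omega)$ define
\[
Hf(x)=\sum_{y\neq x}c_{xy}\big(f(x)-f(y)\big),\qquad \cE(f)=\langle f,Hf\rangle=\sum_ec_e\langle q_e,f\rangle^2 .
\]
By the maximum principle, $(H+1)f=0$ has no nonzero solution in $\ell^2$. Hence $H$ is essentially self-adjoint (see also \cite{KL}). The {\it integrated density of states} and the mean return probability are
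\[
N_a(\lambda)=\E^0\langle\delta_0,\one_{[0,\lambda]}(H)\delta_0\rangle,\qquad
p_a(t)=\int e^{-t\lambda}N_a(d\lambda).
\]

For a cube $\Lambda$, let $H_\Lambda$ and $\cE_\Lambda$ be built from $\omega\cap\Lambda$. The finitely supported functions form a core. Therefore $H_\Lambda\to H$ in the strong resolvent sense as $\Lambda$ exhausts $\R^d$, and $H$ is continuous in $a$ in the same sense. In particular, for bounded continuous $\varphi$,
\begin{equation}\label{ids}
|\Lambda|^{-1}\,\E\Tr\varphi(H_\Lambda)\longrightarrow\int\varphi\,dN_a .
\end{equation}
So $N_a$ is the limiting mean eigenvalue distribution of the matrices $H_\Lambda$.

Let $\cG_\rho$ be the graph on the configuration whose edges are those with $|e|\leq\rho$. For each $\rho$ it has a.s.\ at most one infinite component \cite[Theorem 3.6]{MR}. Let $\cC_\rho$ be the component of $0$ in $\cG_\rho(\omega\cup\{0\})$. Let $k_\rho$ be the number of components of $\cG_\rho(\omega)$ that meet the ball $B(0,\rho)$. With $1/\infty=0$, define
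\begin{equation}\label{kh}
\kappa(r)=\E\frac1{|\cC_r|},\qquad h(r)=\frac dr\,\E\Big[k_r-1+\frac1{|\cC_r|}\Big].
\end{equation}
The expression in brackets vanishes if $k_r=0$. It is nonnegative otherwise, and it is positive if $|\cC_r|=2$. Thus $h(r)>0$.

\begin{theorem}\label{t1}
Let $d\geq1$ and $r\in(0,\infty)$. Suppose that $a\to0$ and $a\log t\to r$.
\begin{itemize}
\item[(i)] $N_a(1/t)\to\kappa(r)$ and $p_a(t)\to\kappa(r)$.
\item[(ii)] If $\varphi$ is a Borel function, continuous almost everywhere, with $|\varphi(u)|\leq C\min(u,1/u)$, then
\[
\frac1a\int\varphi(t\lambda)\,N_a(d\lambda)\longrightarrow h(r)\int_0^\infty\varphi(u)\frac{du}u .
\]
In particular $a^{-1}\big(N_a(u/t)-N_a(1/t)\big)\to h(r)\log u$ for every $u>0$.
\end{itemize}
Moreover, $h$ is continuous and $\kappa'=-h$.
\end{theorem}

\begin{remark}
For $d=1$ we have $\kappa(r)=e^{-r}$, which is (\ref{aoi}). For every $d$, counting edges gives $\kappa(r)=1-Vr^d/2+O(r^{2d})$ as $r\to0$, so (\ref{aoi}) is correct to first order. For $d\geq2$, however, $\kappa(r)\sim e^{-Vr^d}$ as $r\to\infty$; see (\ref{kap}). The link between differentiability of the cluster density and uniqueness of the infinite cluster is due to Aizenman, Kesten and Newman \cite{AKN}.
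\end{remark}

The proof of Theorem \ref{t1} occupies the rest of this section. Unless stated otherwise, limits are taken as in the theorem. We work with the resolvent $G=(1+tH)^{-1}$, for which
\begin{equation}\label{var}
t\langle q,Gq\rangle=\sup_f\big\{2\langle q,f\rangle-\cE(f)-\|f\|^2/t\big\},
\end{equation}
the supremum being over finitely supported $f$. Let $\Pi$ be the orthogonal projection onto the functions in $\ell^2$ that are constant on each component of $\cG_r$.

\begin{lemma}\label{strong}
Almost surely under $\pp$ and under $\pp^0$, $G\to\Pi$ strongly.
\end{lemma}
\begin{proof}
Almost surely no edge has length $r$. For $f=Gq$ we have $\|f\|^2+t\cE(f)=\langle q,f\rangle\leq\|q\|^2$. Since $tc_e\to\infty$ when $|e|<r$, every weak limit point of $f$ is constant on the components of $\cG_r$. If $A$ is a finite component, its distance to the other points exceeds $r$, so
\[
|\langle\one_A,q-f\rangle|=t|\langle H\one_A,f\rangle|\leq2\|q\|\,t\sum_{x\in A,\,y\notin A}c_{xy}\longrightarrow0 .
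\]
Hence $f\to\Pi q$ weakly. The convergence is strong because $\|f\|^2\leq\langle q,f\rangle\to\|\Pi q\|^2$.
\end{proof}

Next we distribute the density of states over the edges. Put
\[
w(e)=tc_e\|Gq_e\|^2,\qquad W_j=\frac12\,\E^0\sum_{y\neq0}|y|^j\,w(\{0,y\}),\qquad g=\E^0\langle\delta_0,G\delta_0\rangle .
\]
From $G^2\leq G\leq1$ and (\ref{var}) we get
\begin{equation}\label{wb}
w(e)\leq\min(1,2tc_e).
\end{equation}

We also need the effect of adding a point. Regard $0$ as an isolated extra vertex of $\omega$, so that $G\delta_0=\delta_0$. Let $G'$ be the resolvent after the edges $\{0,y\}$, $y\in\omega$, have been inserted. This insertion adds $BB^*$ to the Laplacian, where $B\delta_y=\sqrt{c_{0y}}\,(\delta_y-\delta_0)$ is a Hilbert--Schmidt operator. Define
\begin{equation}\label{xi}
\xi=\Tr(G-G')=\Tr\big[(1+tB^*GB)^{-1}\,tB^*G^2B\big].
\end{equation}
Inserting one edge $e$ into any network lowers the resolvent by an operator of rank one, whose trace is $tc_e\|Gq_e\|^2/(1+tc_e\langle q_e,Gq_e\rangle)\leq\min(1,2tc_e)$. Consequently
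\begin{equation}\label{xib}
0\leq\xi\leq\sum_{y\in\omega}\min(1,2tc_{0y}).
\end{equation}
Omitting some of the edges at $0$ changes $\xi$ by at most the corresponding part of this sum.

\begin{proposition}\label{scal}
For all $a,t>0$,
\[
W_0=\int\frac{t\lambda}{(1+t\lambda)^2}\,N_a(d\lambda),\qquad W_1=ad\,\big(g-1+\E\xi\big).
\]
\end{proposition}
\begin{proof}
Fix $t$ and mark finite volume quantities with a subscript $\Lambda$. By strong resolvent convergence and (\ref{xi}), $w_\Lambda(e)\to w(e)$ and $\xi_\Lambda\to\xi$, and these limits are continuous in $a$. The bounds (\ref{wb}) and (\ref{xib}) allow us to take expectations. Thus $g$, $W_j$ and $\E\xi$ are continuous in $a$. In finite volume,
\[
\Tr(tH_\Lambda G_\Lambda^2)=\sum_ew_\Lambda(e),\qquad \partial_a\Tr G_\Lambda=-a^{-2}\sum_e|e|\,w_\Lambda(e).
\]
Integrate the second identity in $a$, take expectations in both, divide by $|\Lambda|$ and let $\Lambda$ grow. This gives the formula for $W_0$, and also $\partial_ag=-a^{-2}W_1$.

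Now consider the model with tunneling length $1$ and intensity $\mu$. By dilation it is the model with unit intensity and $a=\mu^{1/d}$. Hence $|\Lambda|^{-1}\E_\mu\Tr G_\Lambda\to\mu\,g(\mu^{1/d})$. For a functional $F$ of the points in $\Lambda$ that is bounded by their number, differentiating the Poisson weights gives
\[
\partial_\mu\E_\mu F=\int_\Lambda\E_\mu\big[F(\omega\cup\{x\})-F(\omega)\big]\,dx .
\]
For $F=\Tr G_\Lambda$ the difference is $1-\xi_\Lambda$, computed with $x$ as the origin. Passing to the limit as before, we find $\partial_\mu[\mu\,g(\mu^{1/d})]=1-\E\xi$ at $a=\mu^{1/d}$. This says $g+(a/d)\,\partial_ag=1-\E\xi$, and the formula for $W_1$ follows.
\end{proof}

The next estimate shows that edges shorter than $r$ contribute almost nothing to $W_j$. It needs no information on percolation. We compare free and wired boundary conditions by counting, as is done for spanning forests on amenable graphs \cite{BLPS}.

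\begin{proposition}\label{short}
Let $\beta=1/(4d+2)$ and $0<\ep<r$. For small $a$,
\[
\E^0\sum_{0<|y|\leq r-\ep}w(\{0,y\})\leq Ce^{-\beta\ep/a}.
\]
\end{proposition}
\begin{proof}
Call $e$ short if $|e|\leq r-\ep$. Put $R_t(e)=t\langle q_e,(1+tH)^{-1}q_e\rangle$. Since
\[
\frac{2t}{1+2t\lambda}-\frac t{1+t\lambda}\geq\frac t{2(1+t\lambda)^2},
\]
we have $w(e)\leq2c_e(R_{2t}(e)-R_t(e))$.

Let $\Lambda$ be a cube of side $L\geq1$ containing $n$ points, and let $I$ be the set of those at distance more than $r$ from $\Lambda^c$. For $e\subset\Lambda$, let $R^{\rm f}(e)$ be the effective resistance across $e$ in the network on $\omega\cap\Lambda$. Let $R^{\rm w}(e)\leq R^{\rm f}(e)$ be the same resistance after the points of this network outside $I$ are merged into one vertex. Foster's theorem \cite{LyP} states that in a finite connected network the sum over the edges of conductance times effective resistance is the number of vertices minus one. Therefore
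\begin{equation}\label{foster}
\sum_{e\subset\Lambda}c_e\big(R^{\rm f}(e)-R^{\rm w}(e)\big)\leq n-|I| .
\end{equation}

Dropping terms in (\ref{var}) gives $R_{2t}(e)\leq R^{\rm f}(e)$. For a lower bound on $R_t(e)$, let $f$ be the potential of the unit current across $e$ in the merged network. Normalize it to vanish at the merged vertex, or at an endpoint of $e$ if $|I|=n$. Extend it by zero outside $\Lambda$. The maximum principle gives $|f|\leq R^{\rm w}(e)\leq1/c_e$. Inserting $f$ into (\ref{var}) yields
\[
R_t(e)\geq R^{\rm w}(e)-c_e^{-2}Z,\qquad Z=\sum_{x\in\omega\cap\Lambda}\Big(\frac1t+\sum_{y:\,|y-x|>r}c_{xy}\Big).
\]
Together with (\ref{foster}), this bounds the sum of $w(e)$ over short edges in $\Lambda$ by
\[
2(n-|I|)+2n^2Ze^{(r-\ep)/a}.
\]
For small $a$ we have $\E[n^2Z]\leq CL^{3d}e^{-(r-\ep/2)/a}$. Both $n-|I|$ and the number of short edges leaving $\Lambda$ have mean at most $CL^{d-1}$, and $w\leq1$ on the latter edges. Dividing by $L^d$, we bound the expectation in the statement by $CL^{-1}+CL^{2d}e^{-\ep/(2a)}$. Take $L=e^{\beta\ep/a}$.
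\end{proof}

\begin{proposition}\label{add}
$\E\xi\to\E k_r$.
\end{proposition}
\begin{proof}
By (\ref{xib}), $\xi$ is bounded in $L^2$, so it suffices to show that $\xi\to k_r$ in probability. Since $t\sum_{|y|>r}c_{0y}\to0$ a.s., we may keep only the edges from $0$ to $S=\omega\cap B(0,r)$. On the space of vectors $q=\sum_{y\in S}q(y)(\delta_y-\delta_0)$ consider the quadratic forms
\[
\cK(q)=t\|Gq\|^2,\qquad\cR(q)=t\langle q,Gq\rangle .
\]
By (\ref{xi}), $\xi$ is now the sum of the eigenvalues of $\cK$ relative to the form $\cR(q)+\sum_{y\in S}q(y)^2/c_{0y}$. There are $|S|$ eigenvalues, all in $[0,1]$. We show that $k_r$ of them tend to $1$ and the others to $0$.

Choose one point of $S$ in each of the $k_r$ components meeting $S$, and consider the vectors $q$ supported on these points and $0$. By Lemma \ref{strong}, both forms divided by $t$ converge on this subspace to $\|\Pi q\|^2$, where $\{0\}$ counts as a component. This limit is positive definite, because at most one of the components is infinite and the entries of $q$ sum to zero. So $k_r$ eigenvalues tend to $1$.

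Now take the subspace of those $q$ whose sum $q(A)$ over each component $A$ of $\cG_r(\omega)$ vanishes. It has codimension $k_r$, and $q(0)=0$ on it. It remains to show that $\cK/\cR\to0$ uniformly on this subspace, in probability.

Fix $\ep>0$. We work on the event that points of $S$ connected in $\cG_r(\omega)$ are connected in $\cG_{r-\ep}(\omega)$; its probability tends to $1$ as $\ep\to0$. Choose levels $0=s_0<\dots<s_J=r-\ep$ with gaps at most $\beta\ep/4$. Let $|q|_j$ be the maximum of $|q(A)|$ over the components $A$ of $\cG_{s_j}(\omega)$. In the rest of this proof constants may depend on $\omega$ and $\ep$, but not on $a$ or $q$.

The entries of $q$ sum to zero and at most one component of $\cG_{s_j}$ is infinite. So some finite component $A$ meeting $S$ has $|q(A)|\geq|q|_j/|S|$. Testing (\ref{var}) with multiples of $\one_A$ gives
\begin{equation}\label{Rlow}
\cR(q)\geq\frac{q(A)^2}{\cE(\one_A)+|A|/t}\geq c\,|q|_j^2\,e^{s_j/a}.
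\end{equation}

In each component of $\cG_{s_j}$ meeting $S$ choose a point of $S$. Let $q^{(j)}$ be obtained by moving the sum of $q$ over the component to that point. Then $q^{(0)}=q$ and $q^{(J)}=0$. Join each chosen point of level $j$ to the chosen point of level $j+1$ in its component by a fixed path in $\cG_{s_{j+1}}$. This writes $q^{(j)}-q^{(j+1)}$ as a combination of vectors $q_e$ with $|e|\leq s_{j+1}$, with coefficients at most $C|q|_j$. The edges used form a finite set that does not depend on $a$ or $q$. By Proposition \ref{short} and Markov's inequality, applied to the edges in a large ball, all of them satisfy $w(e)\leq e^{-\beta\ep/(2a)}$ with probability tending to $1$. Since $\cK(q_e)=w(e)/c_e$, (\ref{Rlow}) then gives
\[
\cK(q)\leq Ce^{-\beta\ep/(2a)}\max_{j<J}|q|_j^2\,e^{s_{j+1}/a}\leq Ce^{-\beta\ep/(4a)}\,\cR(q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
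By Lemma \ref{strong}, under $\pp^0$ the spectral measure of $G$ at $\delta_0$ converges a.s.\ to the law on $\{0,1\}$ with mass $1/|\cC_r|$ at $1$. This proves (i), and also $g\to\kappa(r)$. Propositions \ref{scal} and \ref{add} now give $W_1/a\to rh(r)$.

Edges with $|e|\leq r-\ep$ contribute an exponentially small amount to $W_0$ and $W_1$, by Proposition \ref{short}. So do edges with $|e|\geq r+\ep$, by (\ref{wb}). Hence $|W_1-rW_0|\leq\ep W_0+o(a)$ for every $\ep$, and
\begin{equation}\label{W0}
W_0/a\longrightarrow h(r).
\end{equation}
This holds whenever $a\log t\to r$. So for $t=e^{r/a}$ the convergence is locally uniform in $r$, and $h$ is continuous. With this choice of $t$ the derivative of $g$ in $r$ is $-W_0/a$. Thus $\kappa'=-h$.

Let $\nu_a$ be the image of $a^{-1}N_a(d\lambda)$ under $u=t\lambda$, and let $\sigma_a(du)=u(1+u)^{-2}\nu_a(du)$. Applying (\ref{W0}) with $st$ in place of $t$ gives
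\[
\int\frac{s(1+u)^2}{(1+su)^2}\,\sigma_a(du)\longrightarrow h(r)\qquad\text{for every }s>0 .
\]
The case $s=1$ shows that the masses of $\sigma_a$ are bounded. Let $\sigma$ be a weak limit point on the compact interval $[0,\infty]$. The integrand is continuous there, with values $s$ and $1/s$ at the endpoints. Since $s$ is arbitrary, $\sigma$ has no mass at the endpoints. With $z=1/s$ we obtain
\[
\int_0^\infty\frac{(1+u)^2\sigma(du)}{(z+u)^2}=\frac{h(r)}z=\int_0^\infty\frac{h(r)\,du}{(z+u)^2}\qquad\text{for all }z>0.
\]
As $(z+u)^{-2}=\int_0^\infty xe^{-x(z+u)}dx$, uniqueness of Laplace transforms gives $\sigma(du)=h(r)(1+u)^{-2}du$. Hence $\sigma_a$ converges weakly to this measure, which is (ii).
\end{proof}

\section{Logarithmic Aging}\label{s3}

We now consider the linear response experiment behind the aging law. Displace the equilibrium profile by $\delta_0$ during the time interval $[-t_w,0]$, and then restore it. The deviation from the original equilibrium solves
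\[
\partial_sf_s=-H\big(f_s-\delta_0\one_{[-t_w,0]}(s)\big),\qquad f_{-t_w}=0 .
\]
The mean signal left at the origin at time $t>0$ is
\[
\chi_a(t,t_w)=\E^0f_t(0)=p_a(t)-p_a(t+t_w).
\]

\begin{theorem}\label{t2}
Let $d\geq1$ and $0<r_1<r_2<\infty$. As $a\to0$, uniformly over $e^{r_1/a}\leq t<t+t_w\leq e^{r_2/a}$,
\[
\chi_a(t,t_w)=(1+o(1))\big[\kappa(a\log t)-\kappa(a\log(t+t_w))\big].
\]
In particular, if $a\log t\to r\in(0,\infty)$ and $t_w/t$ stays bounded, then
\[
\chi_a(t,t_w)=(1+o(1))\,a\,h(r)\log\Big(1+\frac{t_w}t\Big).
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{t1}(ii) with $\varphi(u)=ue^{-u}$. Since $h$ is continuous and positive, this gives $-sp_a'(s)=(1+o(1))\,a\,h(a\log s)$, uniformly for $a\log s\in[r_1,r_2]$. Integrate against $ds/s$ from $t$ to $t+t_w$, and use $\kappa'=-h$.
\end{proof}

\section{Isolated Traps and the Debye Crossover}\label{s4}

In this section $d\geq2$, and $r_c\in(0,\infty)$ denotes the critical value of $\rho$ for the existence of an infinite component in $\cG_\rho$. We allow $r$ to grow, and write
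\[
\lambda=e^{-r/a},\qquad T=r/a=\log(1/\lambda),\qquad\theta=adVr^{d-1}.
\]
Let $\gamma$ be Euler's constant, and put
\[
r_*(a)=\Big(\frac d{2aV}\Big)^{1/(d-1)}-\frac{r_c}{d-1}.
\]

\begin{theorem}\label{t3}
Let $d\geq2$ and $\ep>0$.
\begin{itemize}
\item[(i)] As $a\to0$, uniformly over $0<r\leq r_*(a)-\ep$,
\[
N_a(\lambda)=(1+o(1))\,\kappa(r)\frac{e^{-\gamma\theta}}{\Gamma(1+\theta)},\qquad
p_a(1/\lambda)=(1+o(1))\,\kappa(r)e^{-\gamma\theta}.
\]
\item[(ii)] As $a\to0$, uniformly over $r\geq r_*(a)+\ep$, both $N_a(\lambda)$ and $p_a(1/\lambda)$ are of the form
\[
\lambda^{d/2}\exp\Big(\frac{d\,r_c+o(1)}{2a}+O(\log r)\Big).
\]
\item[(iii)] For fixed $a\in(0,1]$, $\log N_a(\lambda)/\log\lambda\to d/2$ as $\lambda\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
For large $r$, the modes counted in (i) correspond to single points with an empty ball of radius $r$ around them. The number $\theta$ is, to leading order, the mean number of points in a shell of width $a$ around this ball. While $\theta$ is small, the escape rate from the trap is dominated by its largest term, and the correction to $\kappa(r)$ is close to $1$. At the crossover $\theta$ tends to $d^2/2$, so the correction is of order one.
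\end{remark}

We use two known facts about continuum percolation at a fixed $\rho$.
\begin{itemize}
\item[(P1)] If $\rho<r_c$, the diameter of $\cC_\rho$ has an exponential tail \cite[Section 10.1]{Pe03}.
\item[(P2)] If $\rho>r_c$ and $\eta\in(0,1/2)$, there is $c>0$ such that the following holds for large $\ell$ with probability at least $1-e^{-c\ell}$. The graph $\cG_\rho$ on the points in a cube of side $\ell$ has a component that comes within distance $\rho$ of every face, and all other components have diameter less than $\eta\ell$. See \cite{PP} or \cite[Proposition 10.13]{Pe03}.
\end{itemize}

We also need bounds that are uniform for large $\rho$. Their proof follows the method of Penrose \cite{Pe91} and Alexander \cite{Al} for finite clusters at high density.

\begin{lemma}\label{geo}
There are $K\geq1$, $c>0$ and constants $C_j$ such that the following hold for large $\rho$.
\begin{itemize}
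\item[(a)] The $\pp^0$-probability that a finite component of $\cG_\rho$ of diameter greater than $K\rho$ meets $B(0,(K+4)\rho)$ is at most $e^{-2V\rho^d}$.
\item[(b)] For $\ell\geq\rho^2$, the probability that $\cG_\rho$ on the points in a cube of side $3\ell$ has two components of diameter at least $\ell/2$ is at most $e^{-c\ell}$.
\item[(c)] The probability that $\cC_\rho$ lies within distance $4\rho$ of another component, and that both have diameter at most $K\rho$, is at most $e^{-(V+c)\rho^d}$.
\item[(d)] $\E\big[|\cC_\rho|^j;\ |\cC_\rho|\geq2,\ \diam\cC_\rho\leq K\rho\big]\leq C_j\,\rho^{-d(d-1)}e^{-V\rho^d}$ for every integer $j\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
For a finite component $A$, let $U$ be the union of the open balls of radius $\rho/2$ around its points. It is a.s.\ connected, and $\partial U$ is at distance at least $\rho/2$ from the configuration. We use the Phragm\'en--Brouwer property \cite[Section II.4]{Wi}: if a closed subset of a cube separates two points, then so does one of its connected components.

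Tile the domain by equal small cubes of diameter between $\rho/8$ and $\rho/4$. Suppose $F\subset\partial U$ is connected and has diameter at least $D\rho$, with $D$ an integer. The small cubes meeting $F$ are empty, and include a path of $D$ distinct cubes in which consecutive ones touch. From a given starting cube, such a path exists with probability at most $(3^de^{-c\rho^d})^D\leq e^{-c'\rho^dD}$.

In (a), some component $F$ of $\partial U$ separates $A$ from infinity. Its convex hull contains $A$. So $\diam F\geq K\rho$, and $F$ lies within $6\diam F$ of the origin. The probability is at most $\sum_{D\geq K}CD^de^{-c'\rho^dD}$, and we take $K$ to be a large integer.

In (b), some component $F$ of the boundary of $U$ in the cube separates the two components. The complement of a small subcube is connected and meets both of them, so $\diam F\geq c\ell$. The probability is at most $C\ell^de^{-c\rho^{d-1}\ell}$.

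For (c) and (d), call a pair $(x,y)$ of distinct points {\it isolated} if it realizes the diameter of a finite set $A$ that is a union of components. Let $n(x,y)$ be the number of points in the closed ball $B(x,|x-y|)$, which contains $A$. We claim that
\begin{equation}\label{pair}
\E^{0,y}\big[n(0,y)^j;\ (0,y)\text{ isolated}\big]\leq C_j(1+|y|^d)^{j+1}e^{-V\rho^d-c\rho^{d-1}\min(|y|,\rho)}.
\end{equation}
Indeed, $A$ lies in the slab between the hyperplanes through $0$ and $y$ orthogonal to $y$. The two half-balls of radius $\rho$ at $0$ and $y$ outside the slab are therefore empty. Their total volume is $V\rho^d$. Fix a unit vector $v\perp y$ and let $z\in A$ maximize $z\cdot v$. The part of $B(z,\rho)$ that lies in the slab and in $\{x:(x-z)\cdot v>0\}$ is also empty. Its volume is at least $c\rho^{d-1}\min(|y|,\rho)$. Given that a region is empty, the $j$-th moment of $n(0,y)$ is at most $C_j(1+|y|^d)^j$. Summing over the possible points $z$, which lie in $B(0,|y|)$, proves (\ref{pair}).

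To get (c), assign each point whose component has the stated property to a pair realizing the diameter of the union of the two components. A pair $(x,y)$ receives at most $n(x,y)$ points. By stationarity, the probability is at most the integral of (\ref{pair}) with $j=1$ over $\rho<|y|\leq(2K+4)\rho$. In the same way, the expectation in (d) is at most the integral of (\ref{pair}), with $j+1$ in place of $j$, over $|y|\leq K\rho$.
\end{proof}

Parts (a) and (d) contain the known fact \cite{Pe91} that finite components are mostly single points:
\begin{equation}\label{kap}
\kappa(\rho)\sim\pp(|\cC_\rho|<\infty)\sim e^{-V\rho^d}\qquad\text{as }\rho\to\infty .
\end{equation}
We next look at the escape rate from such a point. Put
\[
\pi_x=\sum_{y\neq x}c_{xy},\qquad\pi_x'=\sum_{0<|y-x|\leq2r}c_{xy},\qquad\Phi=\frac{e^{-Vr^d-\gamma\theta}}{\Gamma(1+\theta)} .
\]

\begin{lemma}\label{dick}
Fix $u>0$ and let $r\to\infty$ with $\theta\leq d^2$. Then $\pp^0(\pi_0\leq u\lambda)$ and $\pp^0(\pi_0'\leq u\lambda)$ are both $(1+o(1))\,u^\theta\Phi$.
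\end{lemma}
\begin{proof}
Here $a\to0$, and we may assume that $\theta$ converges to some $\theta'$. Put $\tilde r=r-a\log u$. Both events require that there be no other point in $B(0,\tilde r)$. This has probability $e^{-V\tilde r^d}=(1+o(1))u^\theta e^{-Vr^d}$. Independently, the numbers $c_{0y}/(u\lambda)$ with $|y|>\tilde r$ form a Poisson process on $(0,1)$ with intensity
\[
adV\big(\tilde r+a\log(1/x)\big)^{d-1}\frac{dx}x .
\]
Their sum, with or without the terms $|y|>2r$, converges in law. The limit has Laplace transform $\exp(-\theta'\int_0^1(1-e^{-zx})\,dx/x)$. It is zero if $\theta'=0$. Otherwise it has the generalized Dickman law, which is absolutely continuous with density $e^{-\gamma\theta'}x^{\theta'-1}/\Gamma(\theta')$ on $(0,1]$ \cite[Section 4.2]{ABT}. In both cases it gives mass $e^{-\gamma\theta'}/\Gamma(1+\theta')$ to $[0,1]$.
\end{proof}

\begin{proposition}\label{bounds}
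Fix $0<s_-<r_c<s_+$ and put $D_\pm=e^{-d(r-s_\pm)/(2a)}$. There are $c>0$ and $m_0=m_0(d)$ such that, for all $a\leq1$ and all $r$ above a threshold independent of $a$,
\begin{equation}\label{b1}
cD_-\leq N_a(\lambda)\leq T^{m_0}\big(e^{-Vr^d}+D_+\big).
\end{equation}
Moreover, as $r\to\infty$, uniformly over $a$ with $\theta\leq d^2$,
\begin{equation}\label{b2}
(1-o(1))\,\Phi\leq N_a(\lambda)\leq(1+o(1))\,\Phi+T^{m_0}D_+ .
\end{equation}
\end{proposition}
\begin{proof}
We use (\ref{ids}) and the min-max principle along growing cubes $\Lambda$. If $\cE_\Lambda(f)\leq\lambda\|f\|^2$ on a subspace of mean dimension at least $(\nu-o(1))|\Lambda|$, then $N_a(\lambda)\geq\nu$. If $\cE_\Lambda(f)\geq\lambda'\|f\|^2$, for a fixed $\lambda'>\lambda$, on a subspace of mean codimension at most $(\nu+o(1))|\Lambda|$, then $N_a(\lambda)\leq\nu$. Fix $\eta\in(0,1)$, and note that $T\geq r$.

\medskip
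\noindent{\bf Lower bound from traps.}
Let $X$ be the set of points $x$ with $\pi_x\leq(1-\eta)\lambda$ such that no other point within distance $2r$ has this property. A point with $\pi_x\leq(1-\eta)\lambda$ is a component of $\cG_r$. So when $\theta\leq d^2$, Lemmas \ref{geo}(c) and \ref{dick} show that $X$ has intensity $(1+o(1))(1-\eta)^\theta\Phi$. Since $X$ is $2r$-separated, $\sum_{y\in X\setminus\{x\}}c_{xy}\leq C\lambda^2$ for $x\in X$. For $f$ supported on $X\cap\Lambda$ we get
\[
\cE_\Lambda(f)\leq\big((1-\eta)\lambda+C\lambda^2\big)\|f\|^2\leq\lambda\|f\|^2 .
\]
As $\eta$ is arbitrary, this proves the lower bound in (\ref{b2}).

\medskip
\noindent{\bf Lower bound from long waves.}
Let $z(x)$ be the lexicographically first point of the component of $x$ in $\cG_{s_-}$, and let $\Delta_x$ be the diameter of this component. Take a Lipschitz function $\psi$ supported in $(0,1)^d$ and equal to $1$ on $[1/4,3/4]^d$. The functions $f_i(x)=\psi(z(x)/L-i)$, $i\in\mathbb Z^d$, have disjoint finite supports and are constant on the components. Hence
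\[
\E\,\cE(f_i)\leq CL^{d-2}\int_{|y|>s_-}e^{-|y|/a}\,\E^{0,y}(|y|+\Delta_0+\Delta_y)^2\,dy\leq CL^{d-2}e^{-s_-/a}.
\]
Here (P1) bounds the moments of $\Delta_0$ and $\Delta_y$ uniformly in $y$, since the added points only join components meeting $B(0,s_-)\cup B(y,s_-)$.

By the ergodic theorem, $\|f_i\|^2\geq cL^d$ with probability at least $3/4$ once $L$ is large. Choose $L^2=C'e^{(r-s_-)/a}$ with $C'$ large. Then $\cE(f_i)\leq\lambda\|f_i\|^2/2$ with probability at least $1/2$. Each edge meets at most two supports, so $\cE(f)\leq\lambda\|f\|^2$ on the span of the $f_i$ with this property. Therefore $N_a(\lambda)\geq L^{-d}/2=cD_-$.

\medskip
\noindent{\bf Upper bound on the infinite component.}
Set
\[
\ell=T^2,\quad Q=2(3\ell)^d,\quad M=T^{6d+1},\quad s=r-a\log M,\quad L=\lfloor e^{(s-s_+)/(2a)}\rfloor .
\]
Then $s/r\to1$ uniformly in $a\leq1$, and $e^{s/a}=1/(M\lambda)$. Call a point {\it strong} if it lies in the infinite component of $\cG_s(\omega)$, and {\it weak} otherwise.

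Tile space by blocks $b$ of side $\ell$, and let $b^*$ be the concentric cube of side $3\ell$. Call $b$ {\it good} if the following hold.
\begin{itemize}
\item The cube $b^*$ contains at most $Q$ points.
\item Each of $\cG_{s_+}(\omega\cap b^*)$ and $\cG_s(\omega\cap b^*)$ has at most one component of diameter at least $\ell/2$.
\item The graph $\cG_{s_+}(\omega\cap b)$ has a component of diameter at least $\ell/2$.
\end{itemize}
In a good block choose a point $z_b$ of this last component. By (P2), Lemma \ref{geo}(b) and the Poisson tail bound, a block fails to be good with probability at most $e^{-cT^2}$.

Group the blocks into cubical cells of $L^d$ blocks, and let $\Lambda$ be a union of cells. A cell is good if all its blocks are good and it does not touch $\partial\Lambda$. We impose two kinds of constraints on $f$. It vanishes in every cell that is not good, and $\sum_bf(z_b)=0$ in every good cell. Since $L\leq e^{T/2}$, the Cauchy--Schwarz inequality bounds the intensity of the points in cells with a bad block by $e^{-c'T^2}$. So, as $\Lambda$ grows, the mean number of constraints per unit volume is at most
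\begin{equation}\label{codim}
L^{-d}+e^{-c'T^2}\leq CM^{d/2}D_+ .
\end{equation}

For adjacent blocks $b,b'$ of a good cell, $z_b$ and $z_{b'}$ are joined by a path with at most $Q$ edges in $\cG_{s_+}(\omega\cap b^*)$. The Poincar\'e inequality on the grid $\{1,\dots,L\}^d$ then gives, with sums over the blocks of the cell,
\[
\sum_bf(z_b)^2\leq CL^2Qe^{s_+/a}\sum_b\cE_{b^*}(f)\leq CQe^{s/a}\sum_b\cE_{b^*}(f).
\]
A strong point $x\in b$ lies in a component of $\cG_s(\omega\cap b^*)$ of diameter at least $\ell-s\geq\ell/2$. This component also contains $z_b$, so $f(x)^2\leq2f(z_b)^2+2Qe^{s/a}\cE_{b^*}(f)$. The cubes $b^*$ have bounded overlap. Summing over good cells yields
\begin{equation}\label{st}
\sum_{x\text{ strong}}f(x)^2\leq\frac{CQ^2}{M\lambda}\,\cE_\Lambda(f).
\end{equation}

Suppose first that we also require $f=0$ at every weak point. Then (\ref{st}) gives $\cE_\Lambda(f)\geq2\lambda\|f\|^2$. By (\ref{kap}) and (\ref{codim}),
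\[
N_a(\lambda)\leq2e^{-Vs^d}+CM^{d/2}D_+ .
\]
If $\theta\leq2d^2$, convexity gives $e^{-Vs^d}\leq M^{2d^2}e^{-Vr^d}$. If $\theta>2d^2$, then $Vs^d\geq Vr^d/2=\theta T/(2d)\geq dT$, so $e^{-Vs^d}\leq D_+$. This proves the upper bound in (\ref{b1}).

\medskip
\noindent{\bf Upper bound on the finite components.}
Now assume $\theta\leq d^2$. To obtain the exact constant we constrain fewer weak points. Call a finite component $A$ of $\cG_s(\omega)$ {\it fast} if $\diam A\leq Ks$, no other weak point is within distance $2r$ of $A$, and one of the following holds:
\begin{itemize}
\item $A=\{x\}$ and $\pi_x'>(1+3\eta)\lambda$;
\item $|A|=m\geq2$ and $\dist(A,\omega\setminus A)\leq r-a\log(4m^2)$.
\end{itemize}
We keep the constraints on the cells, and require $f=0$ on the finite components that are not fast.

Let $A$ be a fast component meeting a block $b$ of a good cell; on the other fast components $f$ vanishes. The $2r$-neighborhood of $A$ lies in $b^*$, so $|A|\leq Q$. Let $\cE_A$ be the part of $\cE_\Lambda$ coming from edges of length at most $2r$ with an endpoint in $A$. These edge sets are disjoint for different fast components.

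Suppose $A=\{x\}$. Average the inequality
\[
f(x)^2\leq(1+\eta)(f(x)-f(y))^2+(2/\eta)f(y)^2
\]
over the points $y$ within distance $2r$, with weights $c_{xy}/\pi'_x$. All these points are strong, and we get
\[
f(x)^2\leq\frac{1+\eta}{(1+3\eta)\lambda}\,\cE_A(f)+\frac2\eta\sum_{0<|y-x|\leq2r}f(y)^2 .
\]
Suppose instead that $|A|=m\geq2$, and let $y$ be the nearest point outside $A$, which is strong. Since $M\geq4Q^2$, every point of $A$ is joined to $y$ by at most $m$ edges of conductance at least $4m^2\lambda$. Thus
\[
\sum_{x\in A}f(x)^2\leq\frac1{2\lambda}\,\cE_A(f)+2mf(y)^2 .
\]
When we sum over $A$, each strong point receives a total coefficient of at most $CQ/\eta$. With (\ref{st}) we obtain
\[
\lambda\|f\|^2\leq\Big(1-\frac\eta2+\frac{CQ^3}{\eta M}\Big)\cE_\Lambda(f)\leq\Big(1-\frac\eta4\Big)\cE_\Lambda(f)
\]
for large $r$, because $Q^3/M\leq C/T$.

It remains to bound the $\pp^0$-probability that $0$ lies in a finite component that is not fast. By Lemma \ref{geo}(a) and (c), the diameter condition or the condition on other weak points fails with probability at most $2e^{-(V+c)s^d}=o(\Phi)$. By Lemma \ref{dick}, single points contribute at most $(1+o(1))(1+3\eta)^\theta\Phi$.

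A remaining component of size $m\geq2$ is also a component of $\cG_{\rho_m}$, where $\rho_m=\max(s,r-a\log(4m^2))$. Convexity gives $e^{-V\rho_m^d}\leq(4m^2)^\theta e^{-Vr^d}$. By Lemma \ref{geo}(d) with $j=2d^2+2$, these components contribute at most
\[
C\,r^{-d(d-1)}e^{-Vr^d}\sum_{m\geq2}m^{-j}(4m^2)^{d^2}=o(\Phi).
\]
Adding (\ref{codim}) and letting $\eta\to0$ gives the upper bound in (\ref{b2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (iii) is immediate from (\ref{b1}). For the other parts, consider the concave function
\[
\Psi(r)=\frac d2(r-r_c)-aVr^d .
\]
Let $r_0=(d/(2aV))^{1/(d-1)}$. For bounded $x$ we have $\Psi(r_0+x)=-\frac d2(r_c+(d-1)x)+o(1)$ as $a\to0$. By concavity, for small $a$ the function $\Psi$ is bounded below by a positive constant on $[r_c+1,r_*-\ep]$, and it is negative on $[r_*+\ep,\infty)$.

On the first interval $\theta\leq d^2/2$, and $T$ is at most a power of $1/a$. If $s_+$ is close enough to $r_c$, then $T^{m_0}D_+=o(\Phi)$ there. So (\ref{b2}) and (\ref{kap}) give the formula for $N_a$ in (i) along any sequence with $r\to\infty$. For bounded $r$ we have $\theta\to0$. The formula then follows from Theorem \ref{t1}(i), together with monotonicity and $\kappa(0+)=1$ when $r\to0$.

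On the second interval $e^{-Vr^d}\leq D_+$. Letting $s_\pm\to r_c$ in (\ref{b1}) gives the formula for $N_a$ in (ii), since $\log T=\log r+o(1/a)$.

For the return probability, write
\[
p_a(1/\lambda)=\int_0^\infty e^{-u}N_a(u\lambda)\,du .
\]
In the range of (i), what we have proved, applied with $\ep/2$, gives $N_a(u\lambda)=(1+o(1))u^\theta N_a(\lambda)$ for fixed $u$. For all $u\geq1$ it also gives
\[
N_a(u\lambda)\leq Ce^{-V(r-a\log u)_+^d}\leq Cu^{d^2}N_a(\lambda).
\]
Dominated convergence yields $p_a(1/\lambda)=(1+o(1))\Gamma(1+\theta)N_a(\lambda)$. In the range of (ii) we use
\[
e^{-1}N_a(\lambda)\leq p_a(1/\lambda)\leq N_a(dT\lambda)+\lambda^d .
\]
Since $r-a\log(dT)\geq r_*+\ep/2$ for small $a$, the formula for $N_a$ applies to both bounds.
\end{proof}

\end{document}
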